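# Exact Inference from One Play of a Large Supermodular Game with Unrestricted Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the strategic parameters of a binary supermodular game can be learned from one observation of its minimal equilibrium, with no model for the unobserved payoff shocks and no weak-dependence condition. It requires a randomized payoff shifter with a known density and a range wider than that of the strategic payoff. An explicit transformation turns the equilibrium outcome into exactly independent Bernoulli variables. Inverting a sign test then gives a confidence set with finite-sample coverage for every game and every vector of shocks, so fixed effects, correlated effects and latent homophily are all allowed. Under a first-stage condition the set shrinks at the parametric rate. For peer effects among $n$ players with at most $D$ peers each, its diameter is of order $\sqrt{D/n}$, which is minimax over all one-shot subsidy experiments. For probit and logit shocks, a related conditional likelihood gives a root-$n$, asymptotically normal estimator of all payoff parameters. Neither procedure solves or simulates the game.

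## 1 Introduction

Friends buy the same products, and households with common partners tend to link to each other. Either pattern may reflect strategic complementarity, or only shared unobserved tastes (Manski, 1993). Often the data come from one school, village or market, and the two explanations must be separated using a single equilibrium outcome.

Graham and Pelican (2023) show how to simulate the likelihood of such an outcome in very large binary supermodular games. They assume that the minimal equilibrium is played and that shocks are iid with a known distribution. They leave open the sampling theory for a single game, the treatment of a growing number of fixed effects, and dependence among shocks. The basic obstacle is that a change in one payoff can start a cascade that reaches every player. Sample averages then need not obey a law of large numbers.

We show that inference does not require control of cascades. Suppose that some *focal* decisions receive a uniformly distributed subsidy. For each one, record whether the action was declined while the subsidy plus the strategic payoff lay in a fixed window. At the true parameter these records are exactly independent. They are also independent of any randomization applied elsewhere in the game. This gives the first two results below, and the same reasoning gives the third.

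1. A sign test yields finite-sample confidence sets in every supermodular game. The shocks are arbitrary constants, and the best replies of non-focal decisions are arbitrary unknown increasing functions (Theorem 2).
2. Under a first-stage condition, the sets shrink to the truth at rate $m^{-1/2}$, where $m$ is the number of focal decisions. The bound is uniform over games, including games at a tipping point (Theorem 3). We verify the condition for peer effects, where the resulting rate is minimax (Theorem 1), and for network formation.
3. With probit or logit shocks, one independent covariate with a known density, however narrow its support, yields a closed-form conditional likelihood. Its maximizer is asymptotically normal whenever the observed regressors are not collinear (Theorem 4).

Like Graham and Pelican, we maintain minimal equilibrium selection. Proposition 1 shows that, with unrestricted shocks, some selection assumption and some lower bound on the range of the subsidy are both necessary.

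Earlier limit theory for one large complete-information game relies on aggregate interactions (Menzel, 2016), or on interactions weak enough to keep cascades local (Xu and Lee, 2015; Leung, 2019; Leung and Moon, 2019). Li and Henry (2022) give finite-sample inference in parametric incomplete models. Gao and Li (2026) obtain finite-sample confidence sets from one network under arbitrary equilibrium selection. They assume iid shocks and work with inequalities that in general identify a set. Gao, Li and Xu (2026) study identification when additive fixed effects are present. For many independent small games with an unknown shock distribution, Kline (2016) and Khan and Nekipelov (2018) find interaction parameters hard to estimate, under assumptions different from ours. We know of no earlier consistent estimator for a single complete-information game that leaves both the shocks and the equilibrium dependence unrestricted.

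Several ingredients are borrowed. The minimal equilibrium does not depend on how strongly non-adopters prefer to abstain. This fact underlies the sampler of Graham and Pelican, and its analogue for epidemics underlies the Wald identity of Ball (1986). Our subsidy is a special regressor in the sense of Lewbel (2000). The window resembles the artificial censoring of Robins and Tsiatis (1991) and the compensating shifts used in triangular models by Vytlacil and Yildiz (2007). Focal units come from the randomization tests of Aronow (2012) and Athey, Eckles and Imbens (2018), and the design in Section 3 is an ego-cluster design (Saint-Jacques et al., 2019). Rates of order $\sqrt{D/n}$ are known for treatment effects when outcomes depend only on neighbors' treatments (e.g., Karwa and Airoldi, 2026), a restriction that equilibrium play violates. What is new is exact joint independence in a simultaneous game, and a rate that holds whatever cascades occur.

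Section 2 explains the idea with two players. Section 3 treats peer effects, Section 4 general supermodular games, and Section 5 probit and logit shocks. Proofs are in the appendices.

"Increasing" is meant weakly, and vectors are ordered coordinatewise. Outside Section 5 the shocks $U_i$ are constants that absorb all other covariates. If they are random and independent of the subsidies, the results hold conditionally on them. We choose the money unit so that the strategic payoff is at most one at every candidate parameter. We fix constants $1<a<L$ and write

$$H(u)=\frac{(\min\{u,L\}-a)^+}{L}.$$

## 2 A simple coordination game

Ida ($i=1$) and Otto ($i=2$) each decide whether to join a gym. Player $i$ has an unknown net cost $U_i$, receives a subsidy $X_i$, and gains $\delta\in[0,1]$ if the other also joins. Equilibria solve

$$Y_i=\mathbf 1\{X_i+\delta Y_{-i}\ge U_i\},\qquad i=1,2,$$

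and the smallest one is played. The subsidies are independent and uniform on $[0,L]$. The choices $Y_1$ and $Y_2$ are in general dependent. For a candidate value $d$, consider instead

$$B_i(d)=(1-Y_i)\,\mathbf 1\{a\le X_i+dY_{-i}\le L\}.$$

Let $y=\mathbf 1\{X_2\ge U_2\}$ be what Otto would do alone. In the minimal equilibrium Ida abstains exactly when $X_1+\delta y<U_1$, and Otto then plays $y$. So $B_1(\delta)=1$ exactly when $X_1+\delta y$ lies in $[a,L]$ and below $U_1$. A change in $y$ translates this set of values of $X_1$ within $[0,L]$ without changing its length. Hence

$$\Pr(B_1(\delta)=1\mid X_2)=H(U_1).$$

Both players abstain exactly when $X_1<U_1$ and $X_2<U_2$, so

$$\Pr(B_1(\delta)=B_2(\delta)=1)=H(U_1)H(U_2).$$

The two records are therefore independent at the true parameter. At any other value,

$$\Pr(B_1(d)=1\mid X_2)=H\big(U_1+(d-\delta)y\big).$$

Otto's subsidy moves Ida's record up if $d>\delta$ and down if $d<\delta$. This locates $\delta$ without a model for $U_1$ or $U_2$.

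## 3 Peer effect games

There are $n$ players on a directed network without self-links. Each has at most $D$ peers and is a peer of at most $D$ others. The outcome $\mathbf Y$ is the least solution of

$$Y_i=\mathbf 1\{X_i+\delta s_i(\mathbf Y)\ge U_i\},\qquad s_i(\mathbf y)=\frac1D\sum_{j\text{ a peer of }i}y_j,\qquad \delta\in[0,1].\tag{1}$$

Let $c_\alpha(\nu)$ be the smallest $c\ge0$ such that a sum of $\nu$ independent fair signs exceeds $c$ in absolute value with probability at most $\alpha$.

**Algorithm 1 (Window Test).**

1. Make each player focal, independently, with probability $1/(2D)$. Call the focal set $\mathbb F$.
2. For $i\in\mathbb F$, let the *cluster* of $i$ consist of her non-focal peers who are peers of no other focal player.
3. Give each focal $i$ an independent subsidy $X_i\sim\mathrm{Unif}[0,L]$, and draw an independent fair sign $Z_i$. Members of her cluster receive the subsidy $L$ if $Z_i=1$. All other subsidies are zero.
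4. Observe the outcome. For $d\in[0,1]$ compute
$$B_i(d)=(1-Y_i)\,\mathbf 1\{a\le X_i+d\,s_i(\mathbf Y)\le L\},\qquad Q(d)=\sum_{i\in\mathbb F}Z_iB_i(d).$$
5. Report $\mathcal C=\{d:\ |Q(d)|\le c_\alpha(\sum_{i\in\mathbb F}B_i(d))\}$.

Each $B_i(\cdot)$ is the indicator of an interval, so $\mathcal C$ is found by sorting endpoints.

Nothing can be learned if nobody reacts to subsidies. Call $i$ *responsive* if $a+1\le U_i\le L-1$; whenever we use this term we take $L>a+2$. Call $\mathbf U$ *$\rho$-responsive* if at least $\rho nD$ directed links join two responsive players. The researcher need not know who these players are. The others are unrestricted, and their choices may all hinge on those of their peers.

**Theorem 1 (Peer Effects).**

*(i) For every network, $\mathbf U$ and $\delta$, $\Pr(\delta\in\mathcal C)\ge1-\alpha$.*

*(ii) For all $\rho,\alpha,\epsilon\in(0,1)$ there is $C=C(\rho,\alpha,\epsilon,a,L)$ such that, for every $n$, $D$, network, $\delta$ and $\rho$-responsive $\mathbf U$,*
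$$\Pr\Big(|d-\delta|\le C\sqrt{D/n}\ \text{ for all }d\in\mathcal C\Big)\ge1-\epsilon.$$

*(iii) There is $c=c(a,L)>0$ such that for every $D\le n/2$ some network has the following property. For every joint distribution of the subsidies and every estimator $\hat\delta$, there are $\delta$ and a $\frac14$-responsive $\mathbf U$ with*
$$\Pr\big(|\hat\delta-\delta|\ge c\sqrt{D/n}\big)\ge\tfrac14.$$

*Proof.* See Appendix C. ∎

Thus, for $\rho\le\frac14$, the peer effect is uniformly consistently estimable over this class if and only if $D=o(n)$.

## 4 Supermodular games

Now let $i=1,\dots,n$ index binary decisions, several of which may belong to one player. As in Graham and Pelican (2023, Appendix A), the *minimal equilibrium* is the least fixed point of the decision-by-decision best-reply map $\Phi$. It is the minimal Nash equilibrium when each player's payoff is additive across her own decisions, as in the examples below.

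**Assumption 1.** There is a set $\mathbb F$ of $m$ focal decisions, and $\delta\in\mathbb D=\{d\in\mathbb R^k_+:\|d\|_1\le1\}$.

(i) The variables $X_i\sim\mathrm{Unif}[0,L]$ and $Z_i\sim\mathrm{Unif}\{-1,1\}^k$, $i\in\mathbb F$, are mutually independent.

(ii) For $i\in\mathbb F$, $\Phi_i(\mathbf y)=\mathbf 1\{X_i+\delta's_i(\mathbf y)\ge U_i\}$, where $s_i:\{0,1\}^n\to[0,1]^k$ is increasing.

(iii) For $j\notin\mathbb F$, $\Phi_j(\mathbf y)=\phi_j(\mathbf y,\mathbf Z)$, where $\phi_j$ is any binary function increasing in both arguments.

(iv) The outcome $\mathbf Y$ is the minimal equilibrium.

The researcher needs to observe only $(X_i,Z_i,Y_i,s_i(\mathbf Y))$ for focal $i$. Define

$$B_i(d)=(1-Y_i)\,\mathbf 1\{a\le X_i+d's_i(\mathbf Y)\le L\},\qquad Q(d)=\sum_{i\in\mathbb F}Z_iB_i(d),$$

$$\mathcal C=\Big\{d\in\mathbb D:\ \|Q(d)\|_\infty\le c_{\alpha/k}\Big(\sum_{i\in\mathbb F}B_i(d)\Big)\Big\}.$$

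**Theorem 2 (Decoupling).** *Under Assumption 1 the variables $B_i(\delta)$, $i\in\mathbb F$, are independent Bernoulli variables with means $H(U_i)$, and they are jointly independent of $\mathbf Z$. Consequently $\Pr(\delta\in\mathcal C)\ge1-\alpha$.*

*Proof.* See Appendix A. ∎

At a false parameter value the records are no longer independent, so bounding the size of $\mathcal C$ takes a separate argument. Let $S_i$ be the value of $s_i$ at the minimal equilibrium of the game in which decision $i$ is frozen at zero. Let $S_i^{r+}\ge S_i^{r-}$ be its values when the coordinate $Z_{ir}$ is reset to $+1$ and to $-1$. For $r=1,\dots,k$ put

$$\mu_r(d)=\frac1{2m}\sum_{i\in\mathbb F}\Big[H\big(U_i+(d-\delta)'S_i^{r+}\big)-H\big(U_i+(d-\delta)'S_i^{r-}\big)\Big].$$

The *first-stage event* is

$$E_\lambda=\big\{\|\mu(d)\|_\infty\ge\lambda\|d-\delta\|_1\text{ for all }d\in\mathbb D\big\}.$$

The function $\mu$ is random, and we do not require it to converge.

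**Theorem 3 (Rate).** *There is a constant $C$, depending only on $(k,a,L)$, such that under Assumption 1 the following holds for all $m\ge2$, $\lambda\in(0,1]$ and $t\ge1$. Outside an event of probability at most*

$$Ce^{-t^2/2}+\frac{C\log m}{\lambda^{k+2}\sqrt m},$$

*the occurrence of $E_\lambda$ implies that every $d\in\mathbb D$ with $\|Q(d)\|_\infty\le t\sqrt m$ satisfies*

$$\|d-\delta\|_1\le\frac{Ct}{\lambda\sqrt m}.$$

*Proof.* See Appendix B. ∎

By Hoeffding's inequality, the conclusion applies to all of $\mathcal C$ once $t^2\ge2\log(2k/\alpha)$. Any minimizer of $\|Q(d)\|_\infty$ is a point estimator with the same rate, because Theorem 2 gives $\|Q(\delta)\|_\infty\le t\sqrt m$ with probability at least $1-2ke^{-t^2/2}$.

If every focal decision is responsive, $\mu$ is linear in $d-\delta$ and $E_\lambda$ is the usual rank condition for instruments. When $k=1$, less is needed. Every summand of $\mu(d)$ then has the weak sign of $d-\delta$, and a responsive $i$ contributes exactly $(d-\delta)(S_i^+-S_i^-)/L$. Therefore

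$$E_\lambda\text{ occurs whenever }\quad\Lambda:=\frac1m\sum_{i\in\mathbb F\text{ responsive}}(S_i^+-S_i^-)\ \ge\ 2L\lambda.\tag{2}$$

Equilibrium feedback cannot cancel a direct effect of $Z_i$ on $S_i$. We can therefore bound $\Lambda$ from below without solving the game.

### Examples

**Example 1 (An independent covariate).** The subsidies need not be assigned by the researcher. Suppose that $k=1$ and that all $n$ best replies have the form in Assumption 1(ii). Suppose the $X_i$ are independent, with known densities $p_i\ge p_0>0$ on $[0,L]$. A Gaussian covariate meets this condition for every $L$, and so accommodates bounded interactions of any strength.

Fix $N$ disjoint ordered pairs $(i,j)$ such that switching $y_j$ on always raises $s_i$ by at least $\eta>0$. The rest of the interaction structure is arbitrary. Using independent random numbers:

- accept $i$ with probability $p_0/p_i(X_i)$ if $X_i\in[0,L]$;
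- accept $j$ with probability $p_0/p_j(X_j)$ if $X_j\in[0,1]\cup[L-1,L]$.

Reject in all other cases. When both members of a pair are accepted, make $i$ focal. Set $Z_i=1$ if $X_j\ge L-1$, and $Z_i=-1$ otherwise.

**Corollary 1.** *In Example 1, $\mathcal C$ has coverage at least $1-\alpha$ for every $\mathbf U$. If both members are responsive in at least $\rho N$ pairs, then $\sup_{d\in\mathcal C}|d-\delta|=O_p(N^{-1/2})$, uniformly over games for fixed $(p_0,\eta,\rho)$.*

Theorem 1(iii) with $D=1$ shows that this rate cannot be improved.

**Example 2 (Supported links).** Graham and Pelican model directed links among $T$ households, with sender and receiver effects and a taste for support. For asymptotics they propose dividing the support coefficient by $T$. The decisions are then arcs $(t,s)$, with

$$Y_{ts}=\mathbf 1\Big\{X_{ts}+\frac\delta T\sum_{r\ne t,s}Y_{rt}Y_{rs}\ge U_{ts}\Big\}.$$

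We let $U_{ts}$ be arbitrary, so it may contain their $2T$ fixed effects and any latent homophily. Draw $\lfloor T/2\rfloor$ disjoint ordered pairs of households uniformly at random. For each pair $(t,s)$, make that arc focal and give it a uniform subsidy. If $Z_{ts}=1$, give the subsidy $L$ to all arcs $(r,t)$ and $(r,s)$ with $r\neq t,s$. All other subsidies are zero.

**Corollary 2.** *In Example 2, $\mathcal C$ has coverage at least $1-\alpha$ for every $\mathbf U$. Suppose that $(t,s)$, $(r,t)$ and $(r,s)$ are all responsive for at least $\rho T^3$ ordered triples. Then $\sup_{d\in\mathcal C}|d-\delta|=O_p(T^{-1/2})$, uniformly over such $\mathbf U$.*

Both corollaries are proved in Appendix C.

### Technical comments

The next result explains why we restrict equilibrium selection and the range of the subsidy.

**Proposition 1.** *Let $k=1$.*

*(i) If Assumption 1(iv) is weakened to "$\mathbf Y$ is some equilibrium," all $\delta\in[0,1]$ can be observationally equivalent, even though $S_i^+-S_i^-=\frac12$ for all $i$.*

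*(ii) If $L<1$, all $\delta\in(L,1]$ can be observationally equivalent under minimal selection, even though $S_i^+-S_i^-=1$ for all $i$.*

*Proof.* See Appendix C. ∎

## 5 Probit and logit games

With the shock distribution assumed by Graham and Pelican, we need neither a wide support nor a first stage. Let $\mathbf Y$ be the minimal equilibrium of

$$Y_i=\mathbf 1\{\gamma_0X_i+w_i(\mathbf Y)'\vartheta_0\ge U_i\},\qquad i=1,\dots,n.$$

The vector $w_i(\mathbf y)$ stacks a constant, any fixed covariates and the strategic terms. It does not involve $\mathbf X$. We assume that $\|w_i\|\le\bar w$ and that $w_i(\mathbf y)'\vartheta_0$ is increasing in $\mathbf y$.

The $U_i$ are iid standard normal or logistic, with survival function $\bar F$. The $X_i$ are iid, independent of $\mathbf U$, with a known density $p$ of bounded support. The parameter $\theta_0=(\gamma_0,\vartheta_0)$ is interior to a compact set $\Theta$ on which $\gamma\ne0$. Let $\hat\theta$ maximize over $\Theta$ the criterion

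$$\ell(\theta)=\sum_{i:\,Y_i=0}\log\psi\big(X_i;\gamma,w_i(\mathbf Y)'\vartheta\big),\qquad \psi(x;\gamma,v)=\frac{\bar F(\gamma x+v)}{\int\bar F(\gamma u+v)\,p(u)\,du}.$$

**Theorem 4 (Conditional Likelihood).**

*(i) Given $\mathbf Y$, the covariates $X_i$ of the non-adopters are independent, with densities $\psi(x;\gamma_0,w_i(\mathbf Y)'\vartheta_0)\,p(x)$.*

*(ii) Fix $\bar F,p,\Theta,\theta_0,\bar w$ and $\kappa>0$. Take any sequence of such games with $n\to\infty$, and any outcomes $\mathbf y$ for which the smallest eigenvalue of $\sum_{i:\,y_i=0}w_i(\mathbf y)w_i(\mathbf y)'$ is at least $\kappa n$. Conditionally on $\mathbf Y=\mathbf y$, we have $\hat\theta-\theta_0=O_p(n^{-1/2})$ and*
$$[-\nabla^2\ell(\hat\theta)]^{1/2}(\hat\theta-\theta_0)\ \xrightarrow{d}\ \mathcal N(0,I).$$

*Proof.* See Appendix D. ∎

The eigenvalue condition can be checked in the data. If it holds with probability tending to one, the conclusions also hold unconditionally. The single-game simulation design of Graham and Pelican contains a covariate of the required kind. They hold its draw fixed, whereas our probabilities average over it.

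## 6 Conclusion

One minimal equilibrium and one randomized payoff shifter allow finite-sample inference on strategic complementarities, whatever the unobserved heterogeneity and however far cascades travel. With a first stage, the resulting confidence sets shrink at the parametric rate in the number of focal decisions.

Several questions remain. Our procedures take the density of the shifter as known. Theorem 3 controls the size of the confidence set only when $\lambda^{k+2}\sqrt m/\log m$ is large, although coverage never depends on this. We make no claim of efficiency, and we do not derive the limit distribution of the simulated maximum likelihood estimator itself.

## Appendix A Proof of Theorem 2

The least fixed point $\mathbf Y$ of an increasing map $\Phi$ on $\{0,1\}^n$ lies below every $\mathbf y$ with $\Phi(\mathbf y)\le\mathbf y$ (Tarski, 1955). In particular, it increases with $\Phi$. For a set $A$ of decisions, let $\mathbf Y^A$ be the least fixed point after the coordinates of $\Phi$ in $A$ are frozen at zero. It does not depend on the payoffs of the decisions in $A$.

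The following lemma is a many-decision form of the threshold lemmas in Graham and Pelican (2023, Appendix A).

**Lemma A.1.** *(i) $Y_i=0$ for all $i\in A$ if and only if $\Phi_i(\mathbf Y^A)=0$ for all $i\in A$. In that case $\mathbf Y=\mathbf Y^A$.*

*(ii) If $Y_l=1$, then $\mathbf Y$ is also the least fixed point after coordinate $l$ is frozen at one.*

*(iii) If $y_i=0$ for all $i\in A$, then $\mathbf Y=\mathbf y$ if and only if $\mathbf Y^A=\mathbf y$ and $\Phi_i(\mathbf y)=0$ for all $i\in A$.*

*Proof.* (i) Freezing at zero lowers the map, so $\mathbf Y^A\le\mathbf Y$. If $\mathbf Y$ vanishes on $A$, then $\Phi_i(\mathbf Y^A)\le\Phi_i(\mathbf Y)=0$ for $i\in A$. Conversely, if $\Phi(\mathbf Y^A)$ vanishes on $A$, then $\mathbf Y^A$ is a fixed point of $\Phi$. Hence $\mathbf Y\le\mathbf Y^A$, and the two are equal.

(ii) Freezing at one raises the map, so the new least fixed point is at least $\mathbf Y$. But $\mathbf Y$ is a fixed point of the new map.

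(iii) Both directions follow from (i). ∎

*Proof of Theorem 2.* Fix $A\subseteq\mathbb F$ and put $v_i=\delta's_i(\mathbf Y^A)\in[0,1]$. By Lemma A.1(i),

$$\prod_{i\in A}B_i(\delta)=\prod_{i\in A}\mathbf 1\{X_i+v_i<U_i,\ \ a\le X_i+v_i\le L\}.$$

Condition on $\mathbf Z$ and on the $X_l$ with $l\notin A$. This fixes every $v_i$. The $i$th factor restricts $X_i$ to an interval of length $LH(U_i)$ contained in $[a-1,L]\subset[0,L]$. Therefore

$$\mathbb E\Big[\prod_{i\in A}B_i(\delta)\ \Big|\ \mathbf Z\Big]=\prod_{i\in A}H(U_i)\qquad\text{for every }A\subseteq\mathbb F.$$

These moments determine the law of a binary vector, which proves the first claim. Given the $B_i(\delta)$, each coordinate of $Q(\delta)$ is thus a sum of $\sum_iB_i(\delta)$ independent fair signs. A union bound over the $k$ coordinates gives the coverage. ∎

## Appendix B Proof of Theorem 3

Constants $C$ depend only on $(k,a,L)$, and sums run over $\mathbb F$. Write $h=d-\delta$ and $\|h\|=\|h\|_1$.

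The vector $S_i=s_i(\mathbf Y^{\{i\}})$ does not depend on $X_i$, and it is increasing in $\mathbf Z$ and in the other subsidies. By Lemma A.1(i),

$$1-Y_i=\mathbf 1\{X_i+\delta'S_i<U_i\},\qquad\text{and } S_i=s_i(\mathbf Y)\text{ when }Y_i=0.$$

For $v\in[0,1]^k$ let $q_i(v)=\Pr(X_i+\delta'v<U_i)$. Put $W_i=(1-Y_i)/q_i(S_i)$, with $W_i=0$ if $q_i(S_i)=0$.

If $H(U_i+h'v)>0$, then $U_i-\delta'v>a-d'v\ge a-1$. Hence

$$H(U_i+h'v)>0\text{ for some }d\in\mathbb D\quad\Longrightarrow\quad q_i(v)\ge\underline q:=\frac{a-1}L.\tag{3}$$

**Lemma B.1.** *Given $(\mathbf Y,\mathbf Z)$, the $X_i$ of the focal non-adopters are independent, and*
$$b_i(d):=\mathbb E[B_i(d)\mid\mathbf Y,\mathbf Z]=W_i\,H(U_i+h'S_i).$$

*Proof.* Fix $\mathbf y$ and apply Lemma A.1(iii) with $A=\{i\in\mathbb F:y_i=0\}$. The event $\{\mathbf Y=\mathbf y\}$ is the intersection of an event not involving $(X_i)_{i\in A}$ with the events $\{X_i+\delta's_i(\mathbf y)<U_i\}$, $i\in A$. So these $X_i$ are independent truncated uniform variables. The part of the truncated range on which $B_i(d)=1$ has length $LH(U_i+h's_i(\mathbf y))$. The whole truncated range has length $Lq_i(s_i(\mathbf y))$. ∎

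Decompose

$$Q(d)=m\mu(d)+R(d)+V(d),\tag{4}$$

where

$$V(d)=\sum_iZ_i\big[B_i(d)-b_i(d)\big]+\sum_iZ_ib_i(\delta),\qquad R(d)=\sum_iZ_i\big[b_i(d)-b_i(\delta)\big]-m\mu(d).$$

**Lemma B.2.** *For $t\ge1$, $\Pr\big(\sup_d\|V(d)\|_\infty>Ct\sqrt m\big)\le Ce^{-t^2/2}$.*

*Proof.* The second sum in $V$ equals $\mathbb E[Q(\delta)\mid\mathbf Y,\mathbf Z]$. By Jensen's inequality and Theorem 2, each of its coordinates has moment generating function at most $e^{u^2m/2}$. Each therefore exceeds $t\sqrt m$ in absolute value with probability at most $2e^{-t^2/2}$.

For the first sum we use a standard maximal inequality. For at most $m$ independent points $\xi_i$, fixed signs $z_i$, and a class of sets $G$ with VC dimension $v$,

$$\mathbb E\sup_G\Big|\sum_iz_i\big(\mathbf 1\{\xi_i\in G\}-\Pr(\xi_i\in G)\big)\Big|\le C\sqrt{vm}.$$

This follows from symmetrization and Dudley's entropy bound (van der Vaart and Wellner, 1996, Sections 2.2, 2.3 and 2.6). Apply it, given $(\mathbf Y,\mathbf Z)$, to the points $(X_i,s_i(\mathbf Y))$ of the focal non-adopters and the slabs $\{(x,s):a\le x+d's\le L\}$. The VC dimension of these slabs is bounded in terms of $k$.

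Changing one $X_i$ moves the supremum by at most one. By the bounded differences inequality (Boucheron, Lugosi and Massart, 2013, Theorem 6.2), the supremum exceeds its conditional mean by $t\sqrt m$ with probability at most $e^{-2t^2}$. A union bound over coordinates finishes the proof. ∎

The remainder $R$ carries the effect of cascades. Monotonicity alone makes it of smaller order than $m\|h\|$.

**Lemma B.3.** *For each $d\in\mathbb D$ and each $r$, $\mathbb E[R_r(d)^2]\le C\|h\|^2m^{3/2}$.*

*Proof.* Put
$$\Delta_i=H(U_i+h'S_i)-H(U_i),\qquad \varepsilon_i=(W_i-1)\Delta_i,$$
and let $f_i\in[0,k]$ be the sum of the coordinates of $S_i$. Since $H$ is 1-Lipschitz, $|\Delta_i|\le\|h\|$. For the same reason, a coordinatewise rise in $S_i$ changes $\Delta_i$ by at most $\|h\|$ times the rise in $f_i$. By (3), $|\varepsilon_i|\le\|h\|/\underline q$.

For a function of $\mathbf Z$, let $\partial_l$ denote half the difference between its values at $Z_{lr}=1$ and $Z_{lr}=-1$. Let $\bar\Delta_i$ be the average of $\Delta_i$ over $Z_{ir}$, so that $\Delta_i=\bar\Delta_i+Z_{ir}\partial_i\Delta_i$. We have $b_i(d)-b_i(\delta)=\Delta_i+\varepsilon_i$ and $\sum_i\partial_i\Delta_i=m\mu_r(d)$. Hence

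$$R_r(d)=\sum_iZ_{ir}\bar\Delta_i+\sum_iZ_{ir}\varepsilon_i.$$

We bound the second moment of each sum. The diagonal terms contribute at most $Cm\|h\|^2$. For the cross terms we use the argument that bounds the total influence of a monotone Boolean function (O'Donnell, 2014, Chapter 2). If the $\zeta_l$ are independent, centered and bounded by one, then Cauchy–Schwarz gives

$$\sum_{l\ne i}\mathbb E[f_i\zeta_l]\le k\sqrt m.\tag{5}$$

*The first sum.* Let $i\ne l$. Since $\bar\Delta_i$ is free of $Z_{ir}$ and $\bar\Delta_l$ is free of $Z_{lr}$,

$$\big|\mathbb E[Z_{ir}Z_{lr}\bar\Delta_i\bar\Delta_l]\big|=\big|\mathbb E[\partial_l\bar\Delta_i\,\partial_i\bar\Delta_l]\big|\le\|h\|^2\,\mathbb E[\partial_lf_i]=\|h\|^2\,\mathbb E[f_iZ_{lr}].$$

By (5), these terms total at most $k\|h\|^2m^{3/2}$.

*The second sum.* Let $i\ne l$, and write $\mathbb E_*$ for expectation given $\mathbf Z$ and all subsidies other than $X_i$ and $X_l$. Define
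$$S_i^0=s_i(\mathbf Y^{\{i,l\}}),\qquad I_i=\mathbf 1\{X_i+\delta'S_i^0\ge U_i\},\qquad \pi_i=\mathbb E_*I_i.$$
Let $S_i^1\ge S_i^0$ be the value of $s_i$ at the least fixed point with $i$ frozen at zero and $l$ frozen at one. Define $S_l^0,S_l^1,I_l,\pi_l$ symmetrically.

Apply Lemma A.1(i)–(ii) to the game with $i$ frozen at zero. It gives $S_i=S_i^{I_l}$. Likewise $S_l=S_l^{I_i}$.

For $b\in\{0,1\}$, let $\Delta_i^b$, $f_i^b$ and $\varepsilon_i^b$ be obtained by substituting $S_i^b$ for $S_i$, including in $1-Y_i=\mathbf 1\{X_i+\delta'S_i<U_i\}$. Under $\mathbb E_*$ the first two are constants, and $\varepsilon_i^b$ is a mean-zero function of $X_i$ alone. Now expand

$$\varepsilon_i\varepsilon_l=\big[\varepsilon_i^0+I_l(\varepsilon_i^1-\varepsilon_i^0)\big]\big[\varepsilon_l^0+I_i(\varepsilon_l^1-\varepsilon_l^0)\big].$$

Each of the four terms is a function of $X_i$ times a function of $X_l$. In three of them, one of these factors has mean zero. What remains is

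$$\mathbb E_*[\varepsilon_i\varepsilon_l]=\mathbb E_*\big[I_i(\varepsilon_i^1-\varepsilon_i^0)\big]\ \mathbb E_*\big[I_l(\varepsilon_l^1-\varepsilon_l^0)\big].$$

When $I_i=1$, decision $i$ is taken under both $S_i^0$ and $S_i^1$, so $\varepsilon_i^b=-\Delta_i^b$. Thus

$$\mathbb E_*[\varepsilon_i\varepsilon_l]=\pi_i\pi_l\,(\Delta_i^1-\Delta_i^0)(\Delta_l^1-\Delta_l^0).$$

If this is nonzero, then $\Delta_l^b\ne0$ for some $b$. In that case (3) gives $1-\pi_l=q_l(S_l^0)\ge q_l(S_l^b)\ge\underline q$. So in all cases

$$\big|\mathbb E_*[\varepsilon_i\varepsilon_l]\big|\le C\|h\|^2\,\pi_l(1-\pi_l)(f_i^1-f_i^0).$$

Set $\zeta_l=2X_l/L-1$. Direct integration gives $\mathbb E_*[I_l\zeta_l]=\pi_l(1-\pi_l)$, so the right side equals $C\|h\|^2\,\mathbb E_*[f_i\zeta_l]$. The signs $Z_{ir}Z_{lr}$ are constant under $\mathbb E_*$. Taking expectations and applying (5) bounds the total of the cross terms by $C\|h\|^2m^{3/2}$. ∎

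*Proof of Theorem 3.* By (3), each $b_i$ is Lipschitz in $d$ with constant $1/\underline q$. Also $\mu$ is 1-Lipschitz. Hence $\|R(d)-R(\tilde d)\|_\infty\le C_0m\|d-\tilde d\|_1$, where $C_0=1+1/\underline q$.

For $\varrho=2^{-j}$, $j=0,\dots,\lceil\log_2m\rceil$, consider the shell $\{d\in\mathbb D:\varrho\le\|h\|\le2\varrho\}$. Choose in it a net of mesh $\lambda\varrho/(4C_0)$ with at most $(C/\lambda)^k$ points. By Lemma B.3 and Chebyshev's inequality, each net point violates

$$\|R(d)\|_\infty\le\lambda m\|h\|/8$$

with probability at most $C/(\lambda^2\sqrt m)$. So, outside an event of probability $C\log m/(\lambda^{k+2}\sqrt m)$, no net point violates it. The Lipschitz bound then gives, throughout each shell,

$$\|R(d)\|_\infty\le\frac{\lambda m\varrho}4+\frac{\lambda m\varrho}4\le\frac{\lambda m\|h\|}2.$$

The shells cover all $d\in\mathbb D$ with $\|h\|\ge1/m$. Exclude also the event in Lemma B.2. On $E_\lambda$, (4) now yields

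$$\|Q(d)\|_\infty\ge\frac{\lambda m\|h\|}2-Ct\sqrt m$$

for all such $d$. Thus $\|Q(d)\|_\infty\le t\sqrt m$ forces $\|h\|\le Ct/(\lambda\sqrt m)$. When $\|h\|<1/m$, this bound holds trivially. ∎

## Appendix C Proofs for the applications

*Proof of Theorem 1.* (i) Given the focal set, Assumption 1 holds with $k=1$. Apply Theorem 2.

(ii) A responsive member $j$ of the cluster of $i$ adopts if and only if $Z_i=1$, because $1<U_j\le L$. Let $\Gamma$ be $1/D$ times the number of responsive players who lie in the cluster of a responsive focal player. Raising $Z_i$ lowers nobody's action, so $\Lambda\ge\Gamma/m$ for all $(\mathbf X,\mathbf Z)$.

Write $\pi=1/(2D)$. For a link from $i$ to $j$, the probability that $i$ is focal and $j$ is in her cluster is at least $\pi(1-\pi)^D\ge\pi/2$. Hence $\mathbb E\Gamma\ge\rho n/(4D)$.

Changing one player's focal status affects the cluster membership only of that player and her peers. It therefore changes $\Gamma$ by at most $(D+1)/D\le2$. The Efron–Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.1) gives $\operatorname{Var}\Gamma\le4n\pi=2n/D$.

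Since $m$ is binomial with mean $n/(2D)$, Chebyshev's inequality shows that

$$\Gamma\ge\frac{\rho n}{8D}\qquad\text{and}\qquad\frac n{4D}\le m\le\frac nD$$

with probability $1-O(D/(\rho^2n))$. For such a focal set $\Lambda\ge\rho/8$. By (2), $E_\lambda$ then holds surely with $\lambda=\rho/(16L)$. Theorem 3, with $t$ large, proves the claim once $n/D$ exceeds a constant. For smaller $n/D$, enlarge $C$ and use $|d-\delta|\le1$.

(iii) Form $N=\lfloor n/(2D)\rfloor$ groups, each with $D$ leaders and $D$ followers. A follower's peers are the leaders of her group, and nobody else has peers. There are $ND^2\ge nD/4$ links.

Give every non-follower the shock $a+1$. Give all followers in group $g$ a common shock $u_g$. Draw the $u_g$ independently from a density $\varphi$ supported on $[a+1,L-1]$ whose square root is Lipschitz on $\mathbb R$. Every realization of $\mathbf U$ is $\frac14$-responsive.

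Given the subsidies, the share $\sigma_g$ of adopting leaders in group $g$ is fixed and does not depend on $\delta$. The outcome depends on $(\delta,\mathbf U)$ only through the independent variables $u_g-\delta\sigma_g$. Moreover
$$\int\big(\sqrt{\varphi(u)}-\sqrt{\varphi(u+v)}\big)^2du\le Cv^2.$$
So the squared Hellinger distance between the laws of the data under $\delta=0$ and $\delta=2c\sqrt{D/n}$ is at most $4CNc^2D/n\le2Cc^2$. For small $c$, their total variation distance is at most $\frac12$.

Under one of these two laws, any estimator therefore errs by at least $c\sqrt{D/n}$ with probability at least $\frac14$. This probability is an average over $\mathbf U$, so the same bound holds for some fixed $\mathbf U$. ∎

*Proof of Corollary 1.* Pairs are retained independently, each with probability $2Lp_0^2$. In a retained pair, $X_i$ is uniform on $[0,L]$. Also $X_j=X_j^\circ+(L-1)\mathbf 1\{Z_i=1\}$, where $X_j^\circ$ is uniform on $[0,1]$ and $Z_i$ is an independent fair sign.

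Condition on the acceptance indicators, on the $X_j^\circ$, and on all covariates outside retained pairs. Assumption 1 then holds, and Theorem 2 gives coverage.

A responsive $j$ in a retained pair adopts if and only if $Z_i=1$, since $2<U_j\le L-1$. Each retained pair with two responsive members thus has $S_i^+-S_i^-\ge\eta$. By Chebyshev's inequality, $m\ge Lp_0^2N$ and $\Lambda\ge\eta\rho/2$ with probability $1-O(1/N)$. Apply (2) and Theorem 3. ∎

*Proof of Corollary 2.* The arcs subsidized by different signs are distinct, and none of them is focal. Given the pairing, Assumption 1 therefore holds with $m=\lfloor T/2\rfloor$, which gives coverage.

Let $\omega_{ts}\in[0,1]$ be $1/T$ times the number of $r$ for which $(t,s)$, $(r,t)$ and $(r,s)$ are all responsive. For a focal arc $(t,s)$ and each such $r$, raising $Z_{ts}$ switches $y_{rt}y_{rs}$ from zero to one. No other term falls. So $\Lambda$ is at least the average of $\omega_{ts}$ over the focal arcs.

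This average has mean at least $\rho$. Its variance is $O(1/T)$, because the joint law of two of the sampled pairs is within $O(1/T)$ of the product law in total variation. Hence the average is at least $\rho/2$ with probability $1-O(1/T)$. Apply (2) and Theorem 3. ∎

*Proof of Proposition 1.* (i) Give each focal $i$ two private peers $j$ and $l$, with $\phi_j=\mathbf 1\{Z_i=1\}$ and $\phi_l=y_i$. Let $s_i=(y_j+y_l)/2$ and $U_i=u+\delta/2$, for a fixed $u$.

The profile $Y_j=\mathbf 1\{Z_i=1\}$, $Y_i=Y_l=\mathbf 1\{X_i\ge u\}$ is an equilibrium for every $\delta$. Indeed, $s_i\ge\frac12$ when $X_i\ge u$, and $s_i\le\frac12$ when $X_i<u$. Selecting this profile produces data that do not depend on $\delta$.

(ii) Give each focal $i$ one private peer $j$, with $\phi_j=\mathbf 1\{Z_i=1\}$ and $s_i=y_j$. The law of the data depends only on the thresholds $U_i$ and $U_i-\delta$, each truncated to $[0,L]$. Let $\delta,\tilde\delta\in(L,1]$. The pair $(\tilde\delta,\tilde U_i)$ has the same truncated thresholds as $(\delta,U_i)$ if we take

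- $\tilde U_i=U_i$ when $U_i\le L$;
- any $\tilde U_i\in(L,\tilde\delta)$ when $L<U_i<\delta$;
- $\tilde U_i=U_i-\delta+\tilde\delta$ when $U_i\ge\delta$. ∎

## Appendix D Proof of Theorem 4

**Lemma D.1.** *On $\{\gamma\ne0\}$, the family of densities $\psi(\cdot;\gamma,v)\,p$ is identifiable and has nonsingular Fisher information.*

*Proof.* Suppose that two members coincide. Then $\bar F(\gamma x+v)=c\bar F(\tilde\gamma x+\tilde v)$ on a set of positive measure, for some constant $c$. By analyticity this holds for all real $x$. Letting $\gamma x\to-\infty$ shows that $\tilde\gamma$ has the sign of $\gamma$ and that $c=1$. Since $\bar F$ is injective, $(\gamma,v)=(\tilde\gamma,\tilde v)$.

Let $\chi=-\bar F'/\bar F$ be the hazard rate. For both the normal and the logistic law it is analytic, positive and strictly increasing. If the information is singular in direction $(b,e)$, then $\chi(\gamma x+v)(bx+e)$ is constant on a set of positive measure, and hence on $\mathbb R$. Letting $\gamma x\to\infty$ forces $b=0$. Then $e=0$, because $\chi$ is not constant. ∎

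*Proof of Theorem 4.* (i) Apply Lemma A.1(iii) with $A=\{i:y_i=0\}$. The event $\{\mathbf Y=\mathbf y\}$ is the intersection of an event not involving $(X_i,U_i)_{i\in A}$ with the events $\{U_i>\gamma_0X_i+w_i(\mathbf y)'\vartheta_0\}$, $i\in A$. The pairs $(X_i,U_i)$, $i\in A$, are therefore conditionally independent. Integrating out $U_i$ gives the stated density.

(ii) All probabilities below are conditional on $\mathbf Y=\mathbf y$. By (i), $\ell$ is, up to a constant, the log-likelihood of $|A|$ independent observations. Its summands and their first three derivatives in $\theta$ are uniformly bounded on the convex hull of $\Theta$. The eigenvalue condition implies $|A|\ge\kappa n/\bar w^2$, so

$$\sum_{i\in A}\Big[(\gamma-\gamma_0)^2+\big(w_i(\mathbf y)'(\vartheta-\vartheta_0)\big)^2\Big]\ge cn\|\theta-\theta_0\|^2.\tag{6}$$

The pairs $(\gamma,w_i(\mathbf y)'\vartheta)$ range over a fixed compact subset of $\{\gamma\neq0\}$. On that set, Lemma D.1 and continuity bound the Fisher information below by a positive multiple of the identity. They also bound the Kullback–Leibler divergence below by a multiple of the squared parameter distance. For nearby points this follows from a Taylor expansion, and for distant points from identifiability and compactness. With (6), we obtain

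$$\mathbb E\ell(\theta_0)-\mathbb E\ell(\theta)\ge cn\|\theta-\theta_0\|^2,\qquad cnI\preceq J_n\preceq CnI,$$

where $J_n=\operatorname{Var}\nabla\ell(\theta_0)=-\mathbb E\nabla^2\ell(\theta_0)$.

The summands of $\ell$ are independent, bounded and uniformly Lipschitz. Chebyshev's inequality on a finite net gives $\sup_\Theta|\ell-\mathbb E\ell|=o_p(n)$. So $\hat\theta$ is consistent, and it is interior with probability tending to one.

Lyapunov's theorem gives $J_n^{-1/2}\nabla\ell(\theta_0)\xrightarrow{d}\mathcal N(0,I)$. Chebyshev's inequality and the bound on third derivatives give $-\nabla^2\ell=J_n+o_p(n)$, uniformly on the segment from $\theta_0$ to $\hat\theta$. Expanding $\nabla\ell(\hat\theta)=0$ around $\theta_0$ yields

$$\hat\theta-\theta_0=J_n^{-1}\nabla\ell(\theta_0)+o_p(n^{-1/2}),$$

and both conclusions follow. ∎
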